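\documentclass[reqno, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\fR{\mathfrak{R}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Support theorem for a continuous noise coefficient]{Support theorem for an SPDE on the real line with a continuous, possibly degenerate noise coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

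\begin{abstract}
We prove a support theorem for a parabolic SPDE on the real line with multiplicative space-time white noise, whose noise coefficient is only continuous in the unknown and is allowed to vanish. The support of every weak solution contains the closure of the set of solutions of a controlled PDE, and for at least one weak solution the two sets are equal. Hence the support is determined whenever uniqueness in law holds, and it then depends on the noise coefficient only through its zero set. The proof uses a damping estimate in place of Wong-Zakai approximations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We work on a complete probability space $(\Omega,\cF,P)$ with a filtration $(\cF_t, t\ge 0)$ satisfying the usual conditions, and $W$ stands for a cylindrical Wiener process on $L_2(\bR)$ relative to this filtration. A number $T>0$ is fixed, and we write
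$$
\Pi=[0,T]\times\bR,\qquad D_x=\frac{\partial}{\partial x},\qquad \partial_t=\frac{\partial}{\partial t},\qquad \cL=a(t,x)D_x^2+b(t,x)D_x .
$$
The subject of this paper is the equation
\begin{equation}\label{spde}
du=[\cL u+f(u,t,x)]\,dt+\sigma(u,t,x)\,dW(t),\qquad u(0,x)=u_0(x),\quad x\in\bR .
\end{equation}
The operator $\cL$ is uniformly elliptic, with coefficients measurable in $t$ and of H\"older class in $x$, and $f$ is Lipschitz in $u$. The function $\sigma$ is continuous and of linear growth in $u$, and measurable in $(t,x)$. Nothing is assumed about the set where it vanishes.

We want to describe the topological support of the law of $u$. Take any function $\varrho(u,t,x)$ that is Lipschitz in $u$ and has the same zeros as $\sigma$, and let $\fR_{cl}$ be the closure of the set of solutions of
\begin{equation}\label{pde}
\partial_t v=\cL v+f(v,t,x)+\varrho(v,t,x)h(t,x),\qquad v(0,x)=u_0(x),
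\end{equation}
where $h$ runs through the bounded square integrable functions. Theorem \ref{main} says that $\fR_{cl}$ is contained in the support of every weak solution of \eqref{spde}, and that it is equal to the support of some weak solution. Thus $\fR_{cl}$ is the support as soon as \eqref{spde} has uniqueness in law. Without uniqueness some solutions may have a larger support (Remark \ref{sharp}). For solutions that stay between two consecutive zeros of $\sigma$, such as the density of super-Brownian motion or solutions with Wright-Fisher noise, the support is found explicitly in Corollary \ref{explicit}.

Theorems of this kind go back to D. Stroock and S.R.S. Varadhan \cite{SV}. For space-time white noise the first one is due to V. Bally, A. Millet and M. Sanz-Sol\'e \cite{BMS}, who treated the heat equation on $[0,1]$ with a smooth noise coefficient; see \cite{CWM} for equations of Burgers type. Singular SPDEs on a torus, again with smooth nonlinearities, were handled by K. Chouk and P.K. Friz \cite{CF} and, in great generality, by M. Hairer and P. Sch\"onbauer \cite{HS}. Our starting point is the paper \cite{Y} of T. Yastrzhembskiy, where the support of \eqref{spde} is found for $\sigma(u)=u$. It is explained there why the argument does not extend as it stands to a nonlinear $\sigma$, even a smooth one. We keep the hypotheses of \cite{Y} on $a,b,f,u_0$ and work in a finer topology. All of these papers rely on smoothing the noise, which produces correction terms involving derivatives of $\sigma$.

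A second group of results replaces smoothness by uniform nondegeneracy. On a bounded spatial domain, S. Athreya, M. Joseph and C. Mueller \cite{AJM} obtained small ball estimates and a support theorem for Lipschitz $\sigma$ bounded away from zero, and M. Foondun, M. Joseph and K. Kim \cite{FJK} did so in H\"older seminorms. Y. Han \cite{H23} proved that, for H\"older continuous $\sigma$ bounded away from zero, every weak solution has full support in the uniform norm, and left the case of H\"older norms open. We also mention that S. Parekh \cite{Pa} proved a full support property at a fixed time for the open KPZ equation, which corresponds to positive solutions with $\sigma(u)=u$. We know of no earlier support theorem for \eqref{spde}, on the line or on an interval, in which a general $\sigma$ may be both nonsmooth and degenerate.

Here is an outline of the proof. Both inclusions come from one approximation result, Theorem \ref{approx}. It states that, for an \emph{arbitrary} bounded predictable field $g$ with bounded support, the solution of
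\begin{equation}\label{damped}
dz=(D_x^2z-\lambda g^2z)\,dt+g\,dW(t),\qquad z(0,x)=0,
\end{equation}
tends to zero as $\lambda\to\infty$ in every parabolic H\"older norm of order less than $1/2$, uniformly in $g$. In other words, the noise $g\,dW$ is well approximated by the drift $\lambda g^2z\,dt$, which is adapted and divisible by $g$. Replacing the noise by this drift turns \eqref{spde} into a controlled PDE, and this bounds the support from above. Subtracting this drift from the noise is a Girsanov transformation, however degenerate $g$ is, and this bounds the support from below.

Adding a damping term and removing it by Girsanov's theorem is the idea behind generalized couplings; see \cite{HMS, KS} and, for the stochastic heat equation, \cite{H26}. In that method one usually damps at a constant rate and inverts the noise coefficient. The difficulty with \eqref{damped} is that the rate $\lambda g^2$ is random and has no regularity, so the Green function of the equation is anticipating and cannot be integrated against $dW$. To get around this, we average the noise in $x$ at scale $\lambda^{-1/2}$ and damp the resulting martingale at each point $x$ separately. What remains is estimated for fixed $\omega$ by the maximum principle. The passage from $D_x^2$ to $\cL$ is made by N.V. Krylov's $L_p$-theory \cite{Kr99}, which is also the framework of \cite{Y}.

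\section{Statement of the Main Result}\label{sec2}

The law of a random element $u$ of a metric space $X$ is written $P\circ u^{-1}|_X$. We put $L_p=L_p(\bR)$, with norm $\|\cdot\|_p$, and $H^\gamma_p=(1-D_x^2)^{-\gamma/2}L_p$, with norm $\|\cdot\|_{\gamma,p}$. The H\"older spaces of bounded functions on $\bR$ are denoted by $C^\gamma$, and $(\cdot,\cdot)$ is the pairing that extends the scalar product of $L_2$. For a function $z$ on $\Pi$ and $\alpha\in(0,1)$, let
$$
|z|_0=\sup_\Pi|z|,\qquad
|z|_\alpha=|z|_0+\sup_{(t,x)\ne(t',x')}\frac{|z(t,x)-z(t',x')|}{(|t-t'|^{1/2}+|x-x'|)^\alpha}.
$$
We fix an orthonormal basis $\{\phi_k\}$ of $L_2$ and set $w^k=(W,\phi_k)$, so that $\int(\psi,dW)=\sum_k\int(\psi,\phi_k)\,dw^k$. The arguments $(t,x)$ of the coefficients are usually omitted. The letter $N$ stands for constants whose values may differ from line to line.

Fix numbers $\kappa\in(0,1/2)$, $p>2$, $\mu$ and $\theta$ such that
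$$
s:=1/2-\kappa>3/p,\qquad s-1/p>\mu>\theta>2/p,
$$
and, for $t\le T$, introduce the spaces
$$
\cV(t)=C^{\theta/2-1/p}([0,t],H_p^{s-\mu}),\qquad \cX(t)=\cV(t)\cap L_p([0,t],H^s_p).
$$
The norm of $\cX(t)$ is the sum of the two norms. Since $s-\mu>1/p$, the elements of $\cX(t)$ are continuous functions, and
\begin{equation}\label{embed}
\sup_{r\le t}\big(\|y(r)\|_p+\|y(r)\|_\infty\big)\le N_0\|y\|_{\cX(t)},
\end{equation}
where $N_0$ does not depend on $t$. By $\cX$ we denote the closure in $\cX(T)$ of the smooth functions on $\Pi$ with compact support. This is a separable Banach space. Mollification shows that it contains all elements of $\cX(T)$ that are H\"older continuous in $t$, with values in $H^{s-\mu}_p$, of some order greater than $\theta/2-1/p$.

\medskip
\textit{Assumptions.} All the data are nonrandom, and $K\ge1$ is a constant.

$(A1)$ The functions $a,b$ are Borel, $a\ge K^{-1}$, and there is $\eta\in(0,s)$ such that
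$$
\|a(t,\cdot)\|_{C^{3/2+\kappa+\eta}}+\|b(t,\cdot)\|_{C^{1/2+\kappa+\eta}}\le K,\qquad t\in[0,T].
$$

$(A2)$ We have $f(u,t,x)=f_0(t,x)+f_1(u,t,x)$, where $f_0\in L_p([0,T],H_p^{s-2})$, and $f_1$ is a Borel function that vanishes at $u=0$ and is Lipschitz in $u$ with constant $K$.

$(A3)$ $u_0\in H_p^{s-2/p}$.

$(A4)$ The function $\sigma(u,t,x)$ is Borel, is continuous in $u$ for each $(t,x)$, and
$$
|\sigma(u,t,x)|\le K|u|+\ell(t,x)
$$
for some bounded Borel function $\ell\in L_p(\Pi)$.

\medskip
\textit{Statement of the main result.}

\begin{definition}\label{defsol}
A \emph{weak solution} of \eqref{spde} consists of a filtered probability space, a cylindrical Wiener process $W$ on it, and an adapted process $u$ with paths in $C([0,T],L_p)\cap L_p([0,T],H_p^s)$ such that, for each $\psi\in C_0^\infty(\bR)$, almost surely for all $t\le T$,
$$
(u(t),\psi)=(u_0,\psi)+\int_0^t(\cL u+f(u),\psi)\,dr+\int_0^t(\sigma(u)\psi,dW(r)).
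$$
\end{definition}

The paths of a weak solution belong to $\cX$ by Lemma \ref{linear} below. The solutions of class $\cH^{1/2-\kappa}_p(T)$ considered in \cite{Kr99, Y} are weak solutions.

\begin{definition}
A \emph{Lipschitz model} of $\sigma$ is a function $\varrho(u,t,x)$ that satisfies $(A4)$, possibly with other $K$ and $\ell$, is Lipschitz in $u$ uniformly in $(t,x)$, and vanishes at exactly the same points as $\sigma$.
\end{definition}

If $\sigma$ is Lipschitz in $u$ uniformly in $(t,x)$, then it is its own model. In general one can take
\begin{equation}\label{star}
\sigma_*(u,t,x)=\inf_{w\in\bR}\big(|\sigma(w,t,x)|+|u-w|\big).
\end{equation}
Indeed, $\sigma_*$ is Borel because the infimum can be restricted to rational $w$. It is Lipschitz in $u$ with constant $1$, it satisfies $0\le\sigma_*\le|\sigma|$, and by continuity it is positive where $\sigma\ne0$.

Let $\cH(T)$ be the set of bounded Borel functions in $L_2(\Pi)$. For a Lipschitz model $\varrho$ and $h\in\cH(T)$, equation \eqref{pde} has a unique solution $\cR^\varrho h\in\cX$ (Lemma \ref{gronwall}). We denote by $\fR_{cl}$ the closure in $\cX$ of
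$$
\fR^\varrho=\{\cR^\varrho h:h\in\cH(T)\}.
$$
By Lemma \ref{model}, this closure is the same for all Lipschitz models. It therefore depends on $\sigma$ only through the set $\{\sigma=0\}$.

\begin{theorem}\label{main}
Let $(A1)$--$(A4)$ hold.

$(i)$ Every weak solution $u$ of \eqref{spde} satisfies $\fR_{cl}\subset\supp P\circ u^{-1}|_{\cX}$.

$(ii)$ There exists a weak solution $u$ of \eqref{spde} such that
\begin{equation}\label{equality}
\supp P\circ u^{-1}|_{\cX}=\fR_{cl}.
\end{equation}

Consequently, \eqref{equality} holds for every weak solution if \eqref{spde} has uniqueness in law. In particular it holds, with $\varrho=\sigma$, if $\sigma$ is Lipschitz in $u$ uniformly in $(t,x)$.
\end{theorem}

\begin{remark}\label{coarser}
If $\cX$ is continuously embedded in a metric space, then the support in that space is the closure of the support in $\cX$. So the theorem is also true in $\cV(T)$. For $\sigma=\varrho=u$ this is the main theorem of \cite{Y}, where our $h$ is written as $\partial_th$.
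\end{remark}

\begin{remark}\label{weight}
Coefficients that do not decay in $x$ are covered by introducing the weight $\zeta(x)=(1+x^2)^{-1}$. Assume $(A1)$, let $f$ and $\sigma$ be Borel, with $f$ uniformly Lipschitz and $\sigma$ continuous in $u$, and suppose that
$$
|f(u,t,x)|+|\sigma(u,t,x)|\le K(1+|u|),\qquad \zeta u_0\in H_p^{s-2/p}.
$$
The substitution $y=\zeta u$ transforms \eqref{spde} into an equation of the same form, in which $b$, $f$, $\sigma$ become
$$
b-2a\frac{\zeta'}{\zeta},\qquad \zeta f(y/\zeta)+\Big(2a\frac{(\zeta')^2}{\zeta^2}-\frac{\cL\zeta}{\zeta}\Big)y,\qquad \zeta\sigma(y/\zeta).
$$
These satisfy $(A1)$--$(A4)$, and $\zeta\sigma_*(y/\zeta)$ is a Lipschitz model. Hence Theorem \ref{main} holds with $\varrho=\sigma_*$ in the space $\cX_\zeta=\{u:\zeta u\in\cX\}$, the path condition of Definition \ref{defsol} now being imposed on $\zeta u$.

If $a$ and $b$ are constant, it is enough to require that $\zeta u\in C([0,T],L_p)$. Indeed, the transformed operator then has smooth coefficients, the linear equation has uniqueness in $L_p(\Pi)$ (Theorem 5.1 of \cite{Kr99} with $n=-2$), and so $\zeta u$ is the solution given by Lemma \ref{linear}.
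\end{remark}

\begin{remark}\label{sharp}
Let $\cL=\frac12D_x^2$ in the setting of Remark \ref{weight}. Suppose that $\sigma$ is H\"older continuous in $u$ of order $\gamma$, uniformly in $(t,x)$. Pathwise uniqueness among continuous solutions of subexponential growth was proved by L. Mytnik and E. Perkins \cite{MP} for $\gamma>3/4$, and by P.-S. Li, J. Xiong and X. Yang \cite{LXY} for $\gamma=3/4$. So \eqref{equality} holds in these cases.

On the other hand, let $\sigma=|u|^\gamma$ with $0<\gamma<3/4$, $f=0$ and $u_0=0$. Then $\fR_{cl}=\{0\}$, whereas C. Mueller, L. Mytnik and E. Perkins \cite{MMP} constructed a solution that is nonzero with positive probability. Thus the inclusion in $(i)$ cannot be replaced by equality for all weak solutions.
\end{remark}

The following description needs no uniqueness.

\begin{corollary}\label{explicit}
In the setting of Remark \ref{weight}, let $a$ be constant, $b=0$, and let $f,\sigma$ depend only on $u$. Let $I\subset\bR$ be a closed interval, possibly unbounded, with $\sigma\neq0$ in its interior. Suppose that $f\ge0$ at the left endpoint of $I$ and $f\le0$ at the right one, whenever these are finite, and that $u_0$ takes at least one value in the interior of $I$. Then the support of any $I$-valued weak solution in $C(\Pi)$, with the topology of locally uniform convergence, is
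$$
\{w\in C(\Pi): w(0,\cdot)=u_0,\ w(\Pi)\subset I\}.
$$
\end{corollary}

Examples are $\sigma=|u|^\gamma$, $0<\gamma\le1$, with $I=[0,\infty)$; $\sigma=|u(1-u)|^{1/2}$ with $I=[0,1]$; and any $\sigma$ without zeros, with $I=\bR$.

We turn to the approximation theorem on which the above results rest. For $B,R\ge1$, we say that a field $g(\omega,t,x)$ is \emph{of type $(B,R)$} if it is predictable and $|g|\le B\one_{|x|\le R}$. For such $g$ we set
$$
U[g](t,x)=\int_0^t\big(\mathsf p_{t-r}(x-\cdot)g(r),dW(r)\big),\qquad \mathsf p_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}.
$$
Equation \eqref{damped} has exactly one solution with bounded continuous paths; see \eqref{zformula}.

\begin{theorem}\label{approx}
Let $0\le\alpha<\gamma<1/2$, $q\in[1,\infty)$ and $B,R\ge1$. There is a constant $N=N(\alpha,\gamma,q,B,R,T)$ such that, for every field $g$ of type $(B,R)$ and every $\lambda\ge2$, the solution $z_\lambda$ of \eqref{damped} satisfies
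$$
(E|z_\lambda|_\alpha^q)^{1/q}\le N\lambda^{-(\gamma-\alpha)/2}.
$$
\end{theorem}

\begin{corollary}\label{ball}
Let $\alpha\in[0,1/2)$ and $\nu>6/(1-2\alpha)$. There is $N=N(\alpha,\nu,B,R,T)$ such that, for every field $g$ of type $(B,R)$,
$$
P(|U[g]|_\alpha\le\varepsilon)\ge\exp(-N\varepsilon^{-\nu}),\qquad \varepsilon\in(0,1).
$$
\end{corollary}

For the uniform norm the threshold is $6$. This is the exponent found in \cite{AJM}, on a circle, for nondegenerate coefficients with a small Lipschitz constant. For nondegenerate $\gamma$-H\"older coefficients on an interval, the lower bound of \cite{H23} has threshold $10-4\gamma$.

\section{Auxiliary results}\label{sec3}

Assumptions $(A1)$--$(A4)$ are in force in this section. By Lemma 5.2 $(i)$ of \cite{Kr99}, multiplication by a function $c\in C^{|\gamma|+\eta}$ is bounded on $H^\gamma_p$, with norm at most $N\|c\|_{C^{|\gamma|+\eta}}$. In particular,
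\begin{equation}\label{Lbound}
\|\cL y\|_{s-2,p}\le N\|y\|_{s,p}.
\end{equation}
The first lemma collects what we need from the $L_p$-theory.

\begin{lemma}\label{linear}
Let $y_0\in H^{s-2/p}_p$, and let $F$, $g$ be predictable processes such that $\int_0^T(\|F\|^p_{s-2,p}+\|g\|_p^p)\,dt<\infty$ a.s.

$(i)$ The equation
\begin{equation}\label{lineq}
dy=(\cL y+F)\,dt+g\,dW,\qquad y(0)=y_0,
\end{equation}
has an adapted solution with paths in $\cX$. For every stopping time $\tau\le T$,
\begin{equation}\label{linest}
E\|y\|^p_{\cX(\tau)}\le N\|y_0\|^p_{s-2/p,p}+NE\int_0^\tau(\|F\|^p_{s-2,p}+\|g\|_p^p)\,dt,
\end{equation}
where $N=N(p,\kappa,\mu,\theta,\eta,K,T)$. Any solution on $[0,\tau]$ with paths in $L_p([0,\tau],H_p^s)$ coincides with $y$ on $[0,\tau]$.

$(ii)$ If $y_0=0$, $s'\in(s,1/2)$ and $\theta'\in(\theta,\mu)$, then \eqref{linest} remains true when $\cX(\tau)$ is defined with $s',\theta'$ in place of $s,\theta$ and $\|F\|_{s-2,p}$ is replaced by $\|F\|_p$.
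\end{lemma}

\begin{proof}
Lemma 8.4 of \cite{Kr99} bounds the $H_p^{s-1}(l_2)$ norm of $\{g\phi_k\}$ by $N\|g\|_p$. If the right-hand side of \eqref{linest} is finite, then Theorem 5.1 of \cite{Kr99} with $n=s-2$ gives a solution of class $\cH^s_p(\tau)$ together with its estimate. Theorem 7.2 of \cite{Kr99} gives the bound in $\cV(\tau)$, and also the same bound with any $\theta'\in(\theta,\mu)$, so that the paths are in $\cX$. These results are used under the same hypothesis $(A1)$ in Section 2 of \cite{Y}. The general case follows by stopping.

For fixed $\omega$, the difference of two solutions satisfies $\partial_ty=\cL y$ with zero initial value, and it vanishes by the uniqueness part of Theorem 5.1 of \cite{Kr99}. Finally, $(ii)$ holds because $(A1)$ remains valid when $\kappa$ is decreased.
\end{proof}

We write the solution of \eqref{lineq} with $y_0=0$ as $\cG F+\cS g$. The operator $\cG$ is deterministic.

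Let us apply the lemma with $\cL=D_x^2$ to a field $g$ of type $(B,R)$. Take $p$ large and $s$ close to $1/2$, and take $\mu,\theta$ first close to $0$ and then close to $s$. By the Sobolev embedding we obtain, for $\gamma\in(0,1/2)$ and $q>3/\gamma$,
\begin{equation}\label{Ubound}
E|U[g]|_\gamma^q+E\int_0^T\|U[g](t)\|^q_{\gamma,q}\,dt\le N(\gamma,q,B,R,T).
\end{equation}

\begin{lemma}\label{gronwall}
$(i)$ Let $y,\xi$ be adapted processes with paths in $\cX$. Suppose that $y=\xi+\cG F+\cS g$, where $F,g$ are predictable and
$$
|F|+|g|\le K'|y|+m
$$
for a constant $K'$ and a function $m\in L_p(\Pi)$. Then
$$
E\|y\|_{\cX}^p\le N\big(E\|\xi\|_\cX^p+\|m\|^p_{L_p(\Pi)}\big),
$$
where $N$ depends only on $K'$ and on the parameters listed in Lemma \ref{linear}.

$(ii)$ If $\sigma$ is Lipschitz in $u$ uniformly in $(t,x)$, then \eqref{spde} has a solution for any given $W$, and it is unique pathwise and in law. Equation \eqref{pde} has a unique solution in $\cX$.
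\end{lemma}

\begin{proof}
$(i)$ Let $\Lambda=E\|\xi\|_\cX^p+\|m\|^p_{L_p(\Pi)}$, which we may assume to be finite. Put $\tau_n=T\wedge\inf\{t:\int_0^t\|y\|_p^p\,dr\ge n\}$ and $\Phi(t)=E\|y\|^p_{\cX(t\wedge\tau_n)}$. By \eqref{linest} and \eqref{embed},
$$
\Phi(t)\le N\Lambda+NE\int_0^{t\wedge\tau_n}\|y\|_p^p\,dr\le N\Lambda+N\int_0^t\Phi(r)\,dr .
$$
The first inequality shows that $\Phi$ is bounded. We apply Gronwall's lemma and let $n\to\infty$.

$(ii)$ By \eqref{linest} and \eqref{embed},
$$
E\|(\cG F+\cS g)(t)\|_p^p\le NE\int_0^t(\|F\|_p^p+\|g\|_p^p)\,dr .
$$
Hence Picard iterations converge to a solution of \eqref{spde} that is a measurable function of $W$. By $(i)$ there is no other solution. Equation \eqref{pde} is the special case with no noise and with the drift $f+\varrho h$, which satisfies $(A2)$ with a larger $K$.
\end{proof}

The next lemma transfers estimates from $D_x^2$ to $\cL$. It matters that it holds pathwise.

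\begin{lemma}\label{transfer}
Let $\alpha\in(s,1/2)$, let $g$ be of type $(B,R)$, and let $F$ be a predictable field with bounded paths that vanishes for $|x|>R$. Suppose that $|z|_\alpha<\infty$ a.s. and
$$
dz=(D_x^2z+F)\,dt+g\,dW,\qquad z(0)=0 .
$$
Then $\|\cG F+\cS g\|_\cX\le N_R|z|_\alpha$ a.s., where $N_R$ is a constant independent of $F$ and $g$.
\end{lemma}

\begin{proof}
Choose $\chi,\tilde\chi\in C_0^\infty(\bR)$ with $\chi=1$ on $[-R,R]$ and $\tilde\chi=1$ near the support of $\chi$. Put $\beta=\theta/2-1/p$, and note that $\alpha-2\beta>s-\mu$. Interpolation between the uniform norm and the $C^\alpha$ norm gives
$$
\|z(t)-z(t')\|_{C^{\alpha-2\beta}}\le N|t-t'|^\beta|z|_\alpha .
$$
For functions supported in a fixed interval, the $C^{\gamma'}$ norm dominates the $H^\gamma_p$ norm when $\gamma'>\gamma>0$. Therefore
\begin{equation}\label{cutoff}
\|\chi z\|_{\cX(T)}+\|\tilde\chi z\|_{\cX(T)}\le N_R|z|_\alpha .
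\end{equation}
Since $\chi F=F$ and $\chi g=g$, the function $y=\cG F+\cS g-\chi z$ satisfies
$$
\partial_ty=\cL y+\cL(\chi z)-\chi D_x^2(\tilde\chi z),\qquad y(0)=0.
$$
This equation has no stochastic term, so \eqref{linest} can be applied for fixed $\omega$. Together with \eqref{Lbound} and \eqref{cutoff} it gives $\|y\|_{\cX(T)}\le N_R|z|_\alpha$. The claim follows by using \eqref{cutoff} once more.
\end{proof}

\begin{lemma}\label{model}
If $\varrho_1,\varrho_2$ are Lipschitz models of $\sigma$, then $\fR^{\varrho_1}$ and $\fR^{\varrho_2}$ have the same closure in $\cX$.
\end{lemma}

\begin{proof}
Let $v=\cR^{\varrho_1}h$ and $c=|v|_0+1$. For $\delta>0$ and $n\in\bN$, put $\varrho^\delta=(|\varrho_1|-\delta)_+\sgn\varrho_1$ and
$$
\Gamma_{\delta,n}=\{(t,x)\in\Pi:|\varrho^\delta(w,t,x)|\le n|\varrho_2(w,t,x)|\text{ for all }w\in[-c,c]\}.
$$
This set is Borel, since it suffices to test rational $w$. For fixed $(t,x)$, the continuous function $\varrho_2$ has no zeros on the compact set $\{w\in[-c,c]:|\varrho_1|\ge\delta\}$. Hence $\Gamma_{\delta,n}\uparrow\Pi$ as $n\to\infty$.

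Let $v_{\delta,n}$ solve \eqref{pde} with $\varrho^\delta$ and $h\one_{\Gamma_{\delta,n}}$ in place of $\varrho$ and $h$. The Lipschitz constant of $\varrho^\delta$ is at most that of $\varrho_1$. So Lemma \ref{gronwall} $(i)$ gives
$$
\|v_{\delta,n}-v\|_\cX\le N\|\varrho^\delta(v)\one_{\Gamma_{\delta,n}}-\varrho_1(v)\|_{L_p(\Pi)},
$$
with $N$ independent of $\delta$ and $n$. As $\varrho_1(v)\in L_p(\Pi)$, the right-hand side tends to zero when first $n\to\infty$ and then $\delta\to0$. Once it is small enough, $|v_{\delta,n}|_0\le c$. Then $v_{\delta,n}=\cR^{\varrho_2}\tilde h$, where
$$
\tilde h=h\one_{\Gamma_{\delta,n}}\varrho^\delta(v_{\delta,n})/\varrho_2(v_{\delta,n})\qquad(0/0:=0)
$$
satisfies $|\tilde h|\le n|h|$. Thus $v$ is in the closure of $\fR^{\varrho_2}$, and we conclude by symmetry.
\end{proof}

We finish with some deterministic facts about the heat equation with a potential. Let $V$ be a Borel function on $\Pi$ with $0\le V\le\lambda$. Let $X$ be a Brownian motion with generator $D_x^2$, started at $0$ and defined on an auxiliary space with expectation $\mathbf E$. Set
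$$
\cK_VF(t,x)=\mathbf E\int_0^tF(t-r,x+X_r)\exp\Big(-\int_0^rV(t-r',x+X_{r'})\,dr'\Big)dr,
$$
$$
\cT_V\xi=\xi-\cK_V(V\xi).
$$
The operator $\cK_V$ preserves positivity, $|\cK_VF|\le\cK_0|F|$, and $\cK_0$ has norm at most $T$ on $L_q(\Pi)$ for $1\le q\le\infty$. By the Feynman-Kac formula, $\cK_VF$ is the only solution in $L_q(\Pi)$ of the Volterra equation $y=\cK_0(F-Vy)$. It follows that $\cT_V\xi$ is the only solution of $z=\xi-\cK_0(Vz)$, and that
\begin{equation}\label{TK}
\cT_V\cK_0=\cK_V .
\end{equation}
For $F=V$ the integral in $r$ can be computed, and we get
\begin{equation}\label{maxpr}
0\le\cK_VV\le1,\qquad\text{whence}\qquad|\cT_V\xi|_0\le2|\xi|_0 .
\end{equation}

Let $J=\lambda(\lambda-D_x^2)^{-1}$. This is the convolution in $x$ with the probability density $j(x)=\frac12\lambda^{1/2}\exp(-\lambda^{1/2}|x|)$. The next lemma shows that damping by $V$ controls the averaged potential $JV$ almost as well as it controls $V$.

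\begin{lemma}\label{potential}
Let $\lambda\ge2$, $q\in[1,\infty)$ and $A=JV$. Then, for all $\xi\in L_q(\Pi)$,
$$
\|\cT_V\xi\|_{L_q(\Pi)}\le N\lambda^{1/q}\|\xi\|_{L_q(\Pi)},\qquad
\|\cK_V(A\xi)\|_{L_q(\Pi)}\le N\lambda^{1/q}\log\lambda\,\|\xi\|_{L_q(\Pi)},
$$
where $N=N(T)$.
\end{lemma}

\begin{proof}
We have $0\le A\le\lambda$ and $A-V=\lambda^{-1}D_x^2A$. Since $\|D_x^2\mathsf p_r\|_1\le1/r$, this gives
$$
\|\mathsf p_r*(A-V)(t)\|_\infty\le\lambda\wedge r^{-1}
$$
for all $t$ and $r>0$. Integrating in $r$, we get $|\cK_0(A-V)|_0\le N\log\lambda$. By \eqref{TK} and \eqref{maxpr},
\begin{equation}\label{KA}
\cK_VA=\cK_VV+\cT_V\cK_0(A-V)\le N\log\lambda .
\end{equation}
Now let $Q$ be either $V$ or $A$. H\"older's inequality for the positive operator $\cK_V$ gives
$$
|\cK_V(Q\xi)|^q\le(\cK_VQ)^{q-1}\cK_V(Q|\xi|^q)\le\lambda\,|\cK_VQ|_0^{q-1}\,\cK_0(|\xi|^q).
$$
We integrate over $\Pi$, and use \eqref{maxpr} for $Q=V$ and \eqref{KA} for $Q=A$.
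\end{proof}

\section{Proof of Theorem \ref{approx}}\label{sec4}

Replacing $(z,g,\lambda)$ by $(z/B,g/B,B^2\lambda)$, we may assume that $B=1$. Fix $\gamma'\in(\gamma,1/2)$. By H\"older's inequality it is enough to consider
\begin{equation}\label{qlarge}
q\ge 7/(\gamma'-\gamma).
\end{equation}
In this proof $\|\cdot\|$ is the norm of $L_q(\Omega\times\Pi)$, and the constants do not depend on $g$ or $\lambda$. Put
$$
U=U[g],\qquad V=\lambda g^2,\qquad A=JV .
$$
Equation \eqref{damped} means that $z=U-\cK_0(Vz)$. So its only solution with bounded continuous paths is the adapted field
\begin{equation}\label{zformula}
z=z_\lambda=\cT_VU .
\end{equation}

\textit{Step 1.} We first damp the averaged noise at each point separately. For $x\in\bR$, consider the martingale
$$
M(t,x)=\int_0^t\big(j(x-\cdot)g(r),dW(r)\big).
$$
Since $j$ is Lipschitz and $g$ is of type $(1,R)$, Kolmogorov's criterion gives a version of $M$ that is continuous in $(t,x)$. The inequality $j^2\le\frac12\lambda^{1/2}j$ implies that
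\begin{equation}\label{bracket}
\frac{d}{dt}\langle M(\cdot,x)\rangle_t=(j^2*g^2)(t,x)\le\tfrac12\lambda^{-1/2}A(t,x).
\end{equation}
Let $Y(\cdot,x)$ be the solution of the scalar equation
\begin{equation}\label{OU}
dY=-AY\,dt+dM,\qquad Y(0,x)=0 .
\end{equation}
Explicitly, $Y(t)=M(t)-\int_0^tA(r)M(r)\exp(-\int_r^tA\,dr')\,dr$. Hence $Y$ is jointly measurable, and $\sup_t|Y(t,x)|$ has all moments. By It\^o's formula and \eqref{bracket},
$$
E|Y(t,x)|^q\le E\int_0^tA\Big(-q|Y|^q+\frac{q(q-1)}4\lambda^{-1/2}|Y|^{q-2}\Big)(r,x)\,dr .
$$
By Young's inequality, the expression in the large parentheses is at most $N\lambda^{-q/4}$. Moreover, $\int_\bR A\,dx=\int_\bR V\,dx\le2R\lambda$. Integrating over $\Pi$, we obtain
\begin{equation}\label{Ybound}
\|Y\|\le N\lambda^{1/q-1/4}.
\end{equation}

\textit{Step 2.} Next we decompose $U$. By the stochastic Fubini theorem, $d(JU)=D_x^2JU\,dt+dM$ in the sense of distributions. Subtracting \eqref{OU}, we find
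$$
\partial_t(JU-Y)=D_x^2(JU-Y)+D_x^2Y+AY,\qquad (JU-Y)(0)=0 .
$$
Almost surely $JU$, $Y$ and $AY$ belong to $L_q(\Pi)$. Uniqueness for the heat equation then gives $JU-Y=D_x^2\cK_0Y+\cK_0(AY)$, that is,
\begin{equation}\label{decomp}
U=\xi+\cK_0(AY),\qquad \xi:=(U-JU)+Y+D_x^2\cK_0Y .
\end{equation}

The operator $D_x^2\cK_0$ is bounded on $L_q(\Pi)$ by the classical $W^{1,2}_q$ estimate for the heat equation (see \cite[Chapter IV]{LSU}). Further, $\|w(\cdot+y)-w\|_q\le N|y|^{\gamma'}\|w\|_{\gamma',q}$, and integration against $j(y)\,dy$ yields
$$
\|w-Jw\|_q\le N\lambda^{-\gamma'/2}\|w\|_{\gamma',q}.
$$
These two facts, \eqref{Ubound} and \eqref{Ybound} show that
\begin{equation}\label{xibound}
\|\xi\|\le N\lambda^{-\gamma'/2}+N\lambda^{1/q-1/4}\le N\lambda^{1/q-\gamma'/2}.
\end{equation}

\textit{Step 3.} By \eqref{zformula}, \eqref{decomp} and \eqref{TK},
$$
z=\cT_V\xi+\cK_V(AY).
$$
We apply Lemma \ref{potential} for each $\omega$, and then use \eqref{Ybound} and \eqref{xibound}. Since $\gamma'<1/2$, we get
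\begin{equation}\label{zLq}
\|z\|\le N\lambda^{1/q}\big(\|\xi\|+\log\lambda\,\|Y\|\big)\le N\lambda^{2/q-\gamma'/2}.
\end{equation}

\textit{Step 4.} It remains to pass to H\"older norms. Let $\cK_\lambda$ and $\cT_\lambda=1-\lambda\cK_\lambda$ be the operators corresponding to the constant potential $\lambda$. Applying $\cT_\lambda$ to the equation $z=U-\cK_0(Vz)$ and using \eqref{TK}, we obtain
$$
z=\cT_\lambda U+\lambda\cK_\lambda\big((1-g^2)z\big).
$$
By Lemma \ref{appendix},
$$
|z|_\alpha\le N\lambda^{-(\gamma'-\alpha)/2}|U|_{\gamma'}+N\lambda^{\alpha/2+3/(2q)}\|z\|_{L_q(\Pi)}.
$$
Now \eqref{Ubound}, \eqref{zLq} and \eqref{qlarge} give
$$
(E|z|_\alpha^q)^{1/q}\le N\lambda^{-(\gamma'-\alpha)/2+7/(2q)}\le N\lambda^{-(\gamma-\alpha)/2}.
$$
The theorem is proved. \qed

\medskip
The constant in Theorem \ref{approx} depends neither on $g$ nor on the probability space. We can therefore apply the theorem after a change of measure that depends on $\lambda$.

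\begin{lemma}\label{girsanov}
Let $g^0$ be of type $(B,R)$, and put
$$
\tau_0=T\wedge\inf\{t:\|U[g^0](t)\|_\infty\ge1\},\qquad g=g^0\one_{t\le\tau_0},\qquad U=U[g].
$$
On the event $\{|U|_0<1\}$ we have $\tau_0=T$ and $U=U[g^0]$. For every $\lambda\ge2$ there is a probability measure $P_\lambda$, equivalent to $P$, under which
$$
W_\lambda(t)=W(t)+\lambda\int_0^tgU\,dr,\qquad t\le T,
$$
is a cylindrical Wiener process. For $\alpha,\gamma,q$ as in Theorem \ref{approx},
\begin{equation}\label{Plambda}
(E_\lambda|U|_\alpha^q)^{1/q}\le N\lambda^{-(\gamma-\alpha)/2},\qquad E_\lambda\log\frac{dP_\lambda}{dP}\le N\lambda^{2-\gamma},
\end{equation}
where $E_\lambda$ is the expectation under $P_\lambda$ and $N=N(\alpha,\gamma,q,B,R,T)$.
\end{lemma}

\begin{proof}
The fields $U$ and $U[g^0]$ agree on $[0,\tau_0]$ and are continuous in $t$ in the uniform norm. This gives the first claim and the bound $|gU|\le B\one_{|x|\le R}$. Hence Girsanov's theorem (see \cite[Chapter 10]{DPZ}) applies with
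$$
\frac{dP_\lambda}{dP}=\exp\Big(-\lambda\int_0^T(gU,dW)-\frac{\lambda^2}2\int_0^T\|gU\|_2^2\,dt\Big).
$$
In terms of $W_\lambda$, the equation for $U$ reads
$$
dU=(D_x^2U-\lambda g^2U)\,dt+g\,dW_\lambda .
$$
So the first estimate in \eqref{Plambda} is Theorem \ref{approx} under $P_\lambda$. The second follows from the first with $\alpha=0$ and $q=2$, because
$$
E_\lambda\log\frac{dP_\lambda}{dP}=\frac{\lambda^2}2E_\lambda\int_0^T\|gU\|_2^2\,dt\le\lambda^2B^2RT\,E_\lambda|U|_0^2 .
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
Use Lemma \ref{girsanov} with the given field as $g^0$, and let $\Gamma=\{|U|_\alpha\le\varepsilon\}$. Since $\varepsilon<1$, we have $U=U[g^0]$ on $\Gamma$, and it suffices to bound $P(\Gamma)$ from below. Choose $\gamma\in(\alpha,1/2)$ with $2(2-\gamma)/(\gamma-\alpha)\le\nu$. Let $\lambda=N\varepsilon^{-2/(\gamma-\alpha)}$, where $N\ge2$ is so large that \eqref{Plambda} and Chebyshev's inequality give $P_\lambda(\Gamma)\ge1/2$. By the entropy inequality,
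$$
P_\lambda(\Gamma)\log\frac1{P(\Gamma)}\le\log2+E_\lambda\log\frac{dP_\lambda}{dP}\le N\varepsilon^{-\nu},
$$
which proves the corollary.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

By Lemma \ref{model} we may use the model $\varrho=\sigma_*$ from \eqref{star}, and we write $\cR h=\cR^{\sigma_*}h$. Fix $\alpha\in(s,1/2)$. The last assertions of the theorem follow from $(ii)$ and Lemma \ref{gronwall} $(ii)$. So it is enough to prove two inclusions.

\medskip
{\it Proof of the inclusion $\supp P\circ u^{-1}|_\cX\subset\fR_{cl}$ for some weak solution.}
For a continuous function $\varphi\ge0$ on $\bR$, set
$$
\varphi^{[n]}(u)=n\wedge\Big(\inf_{w}\big[\varphi(w)+n|u-w|\big]-\frac1n\Big)_+ .
$$
These functions are Lipschitz and increase to $\varphi$. By Dini's theorem the convergence is locally uniform. We apply this operation in the variable $u$ and define
$$
\sigma_n=\one_{|x|\le n}\big((\sigma_+)^{[n]}-(\sigma_-)^{[n]}\big).
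$$
Then $\sigma_n$ is Lipschitz in $u$ uniformly in $(t,x)$, and $|\sigma_n|\le n\wedge|\sigma|$. For each $(t,x)$, we have $\sigma_n\to\sigma$ locally uniformly in $u$. Since $\inf_w[\sigma_\pm(w)+n|u-w|]\le n\sigma_*(u)$, we also have
\begin{equation}\label{gap}
\sigma_n(u,t,x)\ne0\quad\Longrightarrow\quad\sigma_*(u,t,x)>n^{-2}.
\end{equation}
Let $u_n$ be the solution of \eqref{spde} with $\sigma_n$ in place of $\sigma$.

\textit{Step 1.} We claim that $u_n\in\fR_{cl}$ a.s. Fix $n$. The field $g=\sigma_n(u_n)$ is of type $(n,n)$. Let $z_\lambda$ solve \eqref{damped}, and put
$$
F_\lambda=\lambda g^2z_\lambda,\qquad \xi_\lambda=\cS g-\cG F_\lambda .
$$
By Lemma \ref{transfer} and Theorem \ref{approx}, there is a sequence $\lambda\to\infty$ along which $\|\xi_\lambda\|_\cX\to0$ a.s. Fix an $\omega$ for which this holds. The function $F_\lambda$ is bounded and has compact support, so the deterministic equation
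$$
\partial_tv_\lambda=\cL v_\lambda+f(v_\lambda)+F_\lambda,\qquad v_\lambda(0)=u_0,
$$
has a solution in $\cX$. We have
$$
u_n-v_\lambda=\xi_\lambda+\cG\big(f_1(u_n)-f_1(v_\lambda)\big).
$$
The deterministic case of Lemma \ref{gronwall} $(i)$ shows that $v_\lambda\to u_n$ in $\cX$, and hence uniformly on $\Pi$. By \eqref{gap}, for large $\lambda$ we have $\sigma_*(v_\lambda)\ge n^{-2}/2$ wherever $F_\lambda\ne0$. For such $\lambda$, the function $h_\lambda=F_\lambda/\sigma_*(v_\lambda)$, with $0/0:=0$, belongs to $\cH(T)$, and $v_\lambda=\cR h_\lambda$. This proves the claim.

\textit{Step 2.} We show that the laws of $u_n$ are tight in $\cX$. Let $v^0=\cR0$ and $y_n=u_n-v^0$. Then $y_n=\cG F_n+\cS g_n$, where $F_n=f_1(u_n)-f_1(v^0)$, $g_n=\sigma_n(u_n)$, and
$$
|F_n|+|g_n|\le2K|y_n|+m,\qquad m:=K|v^0|+\ell\in L_p(\Pi).
$$
By Lemma \ref{gronwall} $(i)$,
\begin{equation}\label{moment}
\sup_nE\|y_n\|_\cX^p<\infty .
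\end{equation}
By Lemma \ref{linear} $(ii)$, the same bound holds in
$$
\cX'=C^{\theta'/2-1/p}([0,T],H_p^{s'-\mu})\cap L_p([0,T],H_p^{s'})
$$
for some $s'>s$ and $\theta'>\theta$.

Take $\chi\in C_0^\infty(\bR)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $R\ge1$, put $\chi_R(x)=\chi(x/R)$ and $\bar\chi_R=1-\chi_R$. Multiplication by $\chi_R$ is a compact operator from $\cX'$ to $C([0,T],H_p^{s-\mu})$, by the theorems of Rellich and Arzel\`a-Ascoli. By interpolation, it is compact from $\cX'$ to $\cX$. Hence $\{\chi_Ry_n, n\in\bN\}$ is tight in $\cX$ for each $R$.

For the remaining part we have
$$
\bar\chi_Ry_n=\cG\big(2a\chi_R'D_xy_n+(\cL\chi_R)y_n\big)+\cG(\bar\chi_RF_n)+\cS(\bar\chi_Rg_n).
$$
The $\cX$ norm of the first term on the right is at most $NR^{-1}\|y_n\|_\cX$. So Lemma \ref{gronwall} $(i)$ and \eqref{moment} give
$$
\sup_nE\|\bar\chi_Ry_n\|^p_\cX\le NR^{-p}+N\|\bar\chi_Rm\|^p_{L_p(\Pi)}\to0\quad\text{as }R\to\infty .
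$$
Since $\cX$ is complete and separable, tightness of $\{y_n\}$, and thus of $\{u_n\}$, follows.

\textit{Step 3.} We identify the limit by a standard martingale argument (cf. \cite{HoS}). By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies $(u_n,\{w_n^k\})$ of $(u_n,\{w^k\})$ that converge a.s. in $\cX\times C([0,T])^{\bN}$ to some $(u,\{w^k\})$. For $\psi\in C_0^\infty(\bR)$, put
$$
M_n(t)=(u_n(t)-u_0,\psi)-\int_0^t(\cL u_n+f(u_n),\psi)\,dr,
$$
and define $M$ in the same way from $u$. The processes $w_n^k$, $w^k_nw^l_n-\delta_{kl}t$, $M_n$,
$$
M_n^2-\int_0^t\|\sigma_n(u_n)\psi\|_2^2\,dr,\qquad M_nw_n^k-\int_0^t(\sigma_n(u_n)\psi,\phi_k)\,dr
$$
are martingales in the filtration generated by $(u_n,\{w^k_n\})$. They are uniformly integrable by \eqref{moment}, since $p>2$. By \eqref{Lbound}, $M_n(t)\to M(t)$ a.s. Also $u_n\to u$ uniformly on $\Pi$, so that $\sigma_n(u_n)\to\sigma(u)$ pointwise and boundedly, a.s.

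It follows that the corresponding processes built from $u$, $w^k$ and $\sigma$ are continuous martingales in the filtration generated by $(u,\{w^k\})$, and hence in its usual augmentation. Thus the $w^k$ are independent Wiener processes in this filtration, and the martingale
$$
M(t)-\sum_k\int_0^t(\sigma(u)\psi,\phi_k)\,dw^k
$$
has zero quadratic variation. So $u$ is a weak solution. Since $\fR_{cl}$ is closed, Step 1 implies that $u\in\fR_{cl}$ a.s., which is the required inclusion.

\medskip
{\it Proof of the inclusion $\fR_{cl}\subset\supp P\circ u^{-1}|_\cX$ for every weak solution.}
Let $u$ be a weak solution, $h\in\cH(T)$ and $v=\cR h$. As the support is closed, it suffices to prove that
\begin{equation}\label{goal}
P(\|u-v\|_\cX<\varepsilon)>0
\end{equation}
for all $\varepsilon\in(0,1/N_0)$, where $N_0$ is the constant in \eqref{embed}.

\textit{Step 1.} We reduce the problem to the case $h=0$. The predictable field $\vartheta=h\sigma_*(u)/\sigma(u)$, with $0/0:=0$, satisfies $|\vartheta|\le|h|$ and $\sigma(u)\vartheta=\sigma_*(u)h$. By Girsanov's theorem, $W-\int_0^\cdot\vartheta\,dr$ is a cylindrical Wiener process under a measure equivalent to $P$. With this noise, $u$ is a weak solution of \eqref{spde} with the drift $f+\sigma_*h$, which satisfies $(A2)$ with a larger $K$. Assertion \eqref{goal} is not affected by an equivalent change of measure. So from now on $h=0$, that is, $\partial_tv=\cL v+f(v)$.

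\textit{Step 2.} Let $R\ge1$ and
$$
\tau_1=T\wedge\inf\{t:\|u(t)-v(t)\|_\infty\ge1\},\qquad g^0=\sigma(u)\one_{t\le\tau_1}\one_{|x|\le R}.
$$
The field $g^0$ is of type $(B,R)$ with $B=K(1+|v|_0)+|\ell|_0$. Take $\tau_0$, $g$, $U$, $P_\lambda$ and $W_\lambda$ from Lemma \ref{girsanov}. Put $\tau=\tau_0\wedge\tau_1$ and
$$
\bar g=\sigma(u)\one_{t\le\tau}\one_{|x|>R},\qquad F=(f_1(u)-f_1(v))\one_{t\le\tau},\qquad y=\cS g+\cG F+\cS\bar g .
$$
None of $\tau$, $g$, $\bar g$, $U$, $y$ depends on $\lambda$. Since $g+\bar g=\sigma(u)\one_{t\le\tau}$, the uniqueness statement of Lemma \ref{linear} gives $y=u-v$ on $[0,\tau]$. Consequently, on all of $\Pi$,
$$
|F|+|\bar g|\le2K|y|+m_R,\qquad m_R:=(K|v|+\ell)\one_{|x|>R}.
$$
By Lemma \ref{transfer}, $\|\cS g\|_\cX\le N_R|U|_\alpha$ almost surely under $P$, and hence under $P_\lambda$.

The supports of $g$ and $\bar g$ are disjoint, so $\bar g\,dW=\bar g\,dW_\lambda$. By uniqueness, $\cS\bar g$ is therefore the same process whether it is defined from $(P,W)$ or from $(P_\lambda,W_\lambda)$. We can now apply Lemma \ref{gronwall} $(i)$ under $P_\lambda$, taking for $\xi$ the process $\cS g$ defined from $(P,W)$. This gives
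\begin{equation}\label{final}
E_\lambda\|y\|_\cX^p\le NN_R^p\,E_\lambda|U|_\alpha^p+N\|m_R\|^p_{L_p(\Pi)},
\end{equation}
where $N$ depends neither on $R$ nor on $\lambda$.

\textit{Step 3.} Fix $R$ so large that the last term in \eqref{final} is less than $\varepsilon^p/4$. By \eqref{Plambda}, $E_\lambda|U|_\alpha^p\to0$ as $\lambda\to\infty$. Chebyshev's inequality then shows that, for large $\lambda$, the event
$$
\Gamma=\{\|y\|_\cX<\varepsilon,\ |U|_0<1\}
$$
has $P_\lambda(\Gamma)\ge1/2$. Hence $P(\Gamma)>0$.

On $\Gamma$ we have $\tau_0=T$ by Lemma \ref{girsanov}, so that $\tau=\tau_1$. Moreover,
$$
\|u(\tau_1)-v(\tau_1)\|_\infty=\|y(\tau_1)\|_\infty\le N_0\varepsilon<1,
$$
which forces $\tau_1=T$. Thus $u-v=y$ on $[0,T]$ on the event $\Gamma$. This proves \eqref{goal} and completes the proof of the theorem. \qed

\begin{proof}[Proof of Corollary \ref{explicit}]
The set in the statement is closed in $C(\Pi)$ and contains almost all paths, so it contains the support. By Theorem \ref{main} $(i)$ and Remarks \ref{coarser} and \ref{weight}, the support contains $\cR h$ for every $h\in\cH(T)$. It remains to approximate a given $w$ from that set by such functions.

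The function $v^0=\cR0$ belongs to the support and is therefore $I$-valued. By interior regularity for the heat equation, $v^0\in C^{1,2}((0,T]\times\bR)$. If $c$ is a finite endpoint of $I$, then $y=|v^0-c|$ satisfies
$$
\partial_ty-aD_x^2y+K'y\ge0,\qquad y\ge0,\qquad y(0,\cdot)\not\equiv0,
$$
where $K'$ is the Lipschitz constant of $f$. By the strong maximum principle, $v^0$ takes values in the interior of $I$ for $t>0$.

Fix $\varepsilon,R>0$. Choose $\delta\in(0,T)$ such that $|v^0-w|<\varepsilon$ on $[0,\delta]\times[-R,R]$. Choose a smooth function $\tilde w$ on $\Pi$, with values in the interior of $I$, such that $|\tilde w-w|<\varepsilon$ on $[0,T]\times[-R,R]$. Let $\chi:\Pi\to[0,1]$ be smooth, with compact support in $(0,T]\times\bR$, and equal to $1$ on $[\delta,T]\times[-R,R]$. Then
$$
v=(1-\chi)v^0+\chi\tilde w
$$
belongs to $\cX_\zeta$, and $|v-w|<\varepsilon$ on $[0,T]\times[-R,R]$. The function $F=\partial_tv-aD_x^2v-f(v)$ is bounded and vanishes outside the support of $\chi$. On this compact set $v$ takes values in the interior of $I$, so $\sigma_*(v)$ is bounded away from zero there. Hence $h=F/\sigma_*(v)$, with $0/0:=0$, belongs to $\cH(T)$, and $v=\cR h$.
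\end{proof}

\section{Appendix}\label{sec6}

We prove here the two scaling estimates used in Step 4 of Section \ref{sec4}. The operators $\cK_\lambda$ and $\cT_\lambda$ correspond to the constant potential $\lambda$.

\begin{lemma}\label{appendix}
Let $0\le\alpha<\gamma<1/2$, $q\in(3,\infty)$ and $\lambda\ge1$. The following estimates hold with $N=N(\alpha,\gamma,q)$.

$(i)$ If $\xi(0,\cdot)=0$, then $|\cT_\lambda\xi|_\alpha\le N\lambda^{-(\gamma-\alpha)/2}|\xi|_\gamma$.

$(ii)$ $|\lambda\cK_\lambda F|_\alpha\le N\lambda^{\alpha/2+3/(2q)}\|F\|_{L_q(\Pi)}$.
\end{lemma}

\begin{proof}
Extend all functions by zero to $t<0$. In $(i)$ this does not increase the H\"older norm of $\xi$. We have
\begin{equation}\label{conv}
\lambda\cK_\lambda F(t,x)=\int_0^\infty\!\!\int_\bR F(t-\lambda^{-1}r,\,x-\lambda^{-1/2}y)\,e^{-r}\mathsf p_r(y)\,dy\,dr,
\end{equation}
and $e^{-r}\mathsf p_r(y)$ is a probability density with finite moments.

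$(i)$ Since $\cT_\lambda\xi=\xi-\lambda\cK_\lambda\xi$, formula \eqref{conv} gives $|\cT_\lambda\xi|_0\le N\lambda^{-\gamma/2}|\xi|_\gamma$ and $|\cT_\lambda\xi|_\gamma\le2|\xi|_\gamma$. It remains to use the interpolation inequality $|z|_\alpha\le N|z|_0^{1-\alpha/\gamma}|z|_\gamma^{\alpha/\gamma}$.

$(ii)$ Extend $F$ by zero to $\bR^2$. For $\lambda=1$, the right-hand side of \eqref{conv} is $(1+\partial_t-D_x^2)^{-1}F$. This operator is bounded from $L_q(\bR^2)$ to $W^{1,2}_q(\bR^2)$. The latter space is embedded in the parabolic H\"older space of order $\alpha$, because $2-3/q>\alpha$ (see \cite[Chapters II and IV]{LSU}). For general $\lambda$, apply this to $F(t/\lambda,x/\sqrt\lambda)$, whose $L_q$ norm is $\lambda^{3/(2q)}\|F\|_{L_q(\Pi)}$. Returning to the original variables multiplies the H\"older seminorm by $\lambda^{\alpha/2}$.
\end{proof}

\end{document}
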